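\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\un}{\mathbf{1}}

\title[Survival probability of the killed branching random walk]{A short proof of the survival asymptotics for the branching random walk killed below a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the estimate of B\'erard and Gou\'er\'e for the probability that a binary branching random walk with bounded steps survives above a line of nearly critical slope. The upper bound is read off from one integral identity, and the lower bound from one explicit function. The argument also replaces their logarithmic error term by a bounded one.
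\end{abstract}

\maketitle

\section{Introduction}

Consider a population on the real line, founded by one particle at position $x$. At each generation, every particle is replaced by two children. The displacements of the children from their parents are independent copies of a random variable $\zeta$. We write $\P_x$ for the law of this branching random walk. Given a slope $v$, let $A_\infty(v)$ be the event that there is an infinite line of descent whose member in generation $i$ has position at least $vi$, for every $i\geq 0$. This is the event of survival when particles are killed below the line $i \mapsto vi$.

We make two assumptions throughout. The first is that $\zeta$ is bounded, so that $\Lambda(t):=\log E(e^{t\zeta})$ is finite for all real $t$. The second is that, for some $t^*>0$,
\begin{equation}\label{e:tstar}
t^*\Lambda'(t^*)-\Lambda(t^*)=\log 2 .
\end{equation}
The slope $v^*:=\Lambda'(t^*)$ is then critical for survival (see \cite{BLSW}). Gantert, Hu and Shi \cite{GHS} found the leading order of $\log\P_0(A_\infty(v))$ as $v$ increases to $v^*$, under more general assumptions. In the present setting, B\'erard and Gou\'er\'e \cite[Theorem 2]{BG} obtained the following sharper statement.

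\begin{theorem}\label{t:BG}
As $\epsilon$ decreases to $0$,
$$\log \P_0(A_\infty(v^*-\epsilon))=-\pi\sqrt{\frac{t^*\Lambda''(t^*)}{2\epsilon}}+O(\log\epsilon).$$
\end{theorem}

They also suggested that the error should be bounded, in line with the non-rigorous analysis of Derrida and Simon \cite{DS,SD}, and with the results of Berestycki, Berestycki and Schweinsberg \cite{BBS} for branching Brownian motion. They observed that their method gives such an error in the upper bound, but not in the lower bound. We prove both bounds, and hence Theorem \ref{t:BG}.

\begin{theorem}\label{t:main}
As $\epsilon$ decreases to $0$,
$$\log \P_0(A_\infty(v^*-\epsilon))=-\pi\sqrt{\frac{t^*\Lambda''(t^*)}{2\epsilon}}+O(1).$$
\end{theorem}

The proof in \cite{GHS}, like the later one of Mallein \cite{Mal}, combines moment computations with small deviation estimates for random walks, and gives the leading order only. The proof in \cite{BG} studies the non-linear convolution equation satisfied by the survival probability. It establishes a uniqueness theorem for this equation, and then builds a super-solution and a sub-solution from two different linear equations.

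We start from the same convolution equation, but need only one linear equation, and no uniqueness theorem or super-solution. The difference between the linearized and the true equation is a non-negative function, whose Laplace transform vanishes at a complex root of the characteristic equation. This fact gives the upper bound at once. For the lower bound, we add a real exponential to the damped sine wave associated with the same root, and check by induction that the sum stays below the survival probability. None of the results quoted above is used in the proof.

Section \ref{s:equation} derives the convolution equation, and Section \ref{s:linear} finds the complex root. The two bounds are proved in Section \ref{s:bounds} and combined in Section \ref{s:conclusion}. Section \ref{s:discussion} explains where the ingredients come from.

\section{The equation satisfied by the survival probability}\label{s:equation}

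We first normalize the model. By \eqref{e:tstar}, $\zeta$ is not almost surely constant. Since $\Lambda'(t)$ and $\Lambda''(t)$ are the mean and variance of $\zeta$ under the equivalent probability $e^{t\zeta-\Lambda(t)}dP$, we have $\Lambda''>0$ and $P(\zeta>v^*)>0$. Multiplying $\zeta$ and $v$ by the same positive constant changes neither $\P_0(A_\infty(v))$ nor $t^*\Lambda''(t^*)/(v^*-v)$. We may therefore assume that
$$p:=P(\zeta\geq v^*+2)>0 .$$
From now on, $v=v^*-\epsilon$ with $0<\epsilon\leq 1$. We fix $\Delta\geq 2$ such that $|\zeta-v|\leq\Delta$ almost surely for all these values of $v$.

Let $q(x):=\P_x(A_\infty(v))$, and let $q_n(x)$ be the probability under $\P_x$ that some line of descent stays on or above the killing line in generations $0,\ldots,n$. These functions are non-decreasing and vanish on $(-\infty,0)$. Moreover $q_0=\un_{[0,\infty)}$, and $q_n$ decreases to $q$ by K\"onig's lemma. Define
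$$Kh(x):=2E\big(h(x+\zeta-v)\big),\qquad F(u):=u-u^2/4 .$$
The operator $K$ preserves order, and $F$ is increasing on $(-\infty,2]$.

\begin{prop}\label{p:equation}
For all $x\geq0$ and $n \geq 0$,
\begin{equation}\label{e:equation}
q_{n+1}(x)=F(Kq_n(x)),\qquad q(x)=F(Kq(x)).
\end{equation}
In addition,
\begin{equation}\label{e:step}
Kq(x)\geq 2p\,q(x+2)\ \text{ for all } x\in\R,\qquad q(0)\geq p\,q(2).
\end{equation}
\end{prop}

\begin{proof}
The two children of the ancestor independently start a line surviving to generation $n+1$, each with probability $Kq_n(x)/2$. Since $1-(1-u/2)^2=F(u)$, this gives the first identity, and the second follows by letting $n\to\infty$. The first inequality holds because $q$ is non-decreasing and $P(\zeta-v\geq2)\geq p$. The second follows from it, since $F(u)\geq u/2$ on $[0,2]$.
\end{proof}

\section{Finding an oscillating solution of the linearized equation}\label{s:linear}

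The linearization of \eqref{e:equation} at zero is $Kh=h$. For $z\in\C$, the operator $K$ multiplies the function $x\mapsto e^{zx}$ by
$$m(z):=2E\big(e^{z(\zeta-v)}\big),$$
so we look for a root of $m(z)=1$.

\begin{prop}\label{p:root}
For small $\epsilon$, there exists $\phi=\alpha+i\beta$, with $\alpha,\beta$ real, such that $m(\phi)=1$ and
\begin{equation}\label{e:root}
\alpha=t^*+O(\epsilon),\qquad \beta=\sqrt{\frac{2t^*\epsilon}{\Lambda''(t^*)}}+O(\epsilon).
\end{equation}
\end{prop}

\begin{proof}
The function $V(z):=(\log2+\Lambda(z))/z$ extends holomorphically to a neighborhood of $t^*$, and does not depend on $\epsilon$. By \eqref{e:tstar}, we have $V(t^*)=v^*$, $V'(t^*)=0$ and $V''(t^*)=\Lambda''(t^*)/t^*>0$. Hence $V=v^*+w^2$ near $t^*$, where $w$ is holomorphic, $w(t^*)=0$ and $w'(t^*)=\sqrt{\Lambda''(t^*)/(2t^*)}$. In particular $w$ is locally invertible, and $\phi:=w^{-1}(i\sqrt\epsilon)$ satisfies \eqref{e:root}. Finally $V(\phi)=v^*-\epsilon=v$, so that $m(\phi)=e^{\phi(V(\phi)-v)}=1$.
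\end{proof}

Set
$$L:=\pi/\beta,\qquad s(x):=L\sin(\beta x),\qquad \gamma:=\tfrac32t^* .$$
We take $\epsilon$ small enough that $L\geq2(\Delta+1)$ and $\frac45t^*\leq\alpha\leq\gamma$. The function $s$ is non-negative on $[0,L]$, and satisfies $s(x)\geq2x$ on $[0,L/2]$ and $s(-x)=s(L+x)=-s(x)$. Consequently,
\begin{equation}\label{e:signs}
s\geq2\text{ on }[1,\Delta+1],\qquad s\leq-2\text{ on }[-\Delta-1,-1]\cup[L+1,L+\Delta+1].
\end{equation}
Since $s(L)=0$ and $|s'|\leq\pi$, we also have
\begin{equation}\label{e:lip}
|s(x)|\leq\pi|x-L|\quad\text{for all }x\in\R .
\end{equation}

\section{Bounding the solution of the non-linear equation}\label{s:bounds}

In this section, we show that $q(0)$ lies between two constant multiples of $e^{-\alpha L}$.

\subsection{The upper bound}

\begin{prop}\label{p:upper}
For small $\epsilon$, one has $q(0)\leq \dfrac{\pi}{2p\alpha^{2}}\,e^{-\alpha(L-\Delta)}$.
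\end{prop}

\begin{proof}
Let $f:=Kq-q$. By \eqref{e:equation}, $f=(Kq)^2/4$ on $[0,\infty)$, while $f=Kq$ on $(-\infty,0)$. Thus $0\leq f\leq2$ everywhere, $f=0$ on $(-\infty,-\Delta)$, and $f\geq2p\,q(0)$ on $[-1,0)$ by \eqref{e:step}.

As $q$ is bounded and vanishes on $(-\infty,0)$, and $\alpha>0$, Fubini's theorem gives
$$\int_\R f(x)e^{-\phi x}\,dx=(m(\phi)-1)\int_\R q(x)e^{-\phi x}\,dx=0 .$$
Multiply by $e^{-i\beta\Delta}$, take imaginary parts, and split the integral at $L-\Delta$:
\begin{equation}\label{e:identity}
\int_{-\Delta}^{L-\Delta}f(x)e^{-\alpha x}s(x+\Delta)\,dx=-\int_{L-\Delta}^{\infty}f(x)e^{-\alpha x}s(x+\Delta)\,dx .
\end{equation}
On the left, the integrand is non-negative, and by \eqref{e:signs} it is at least $4p\,q(0)$ on $[-1,0)$. On the right, we use $f\leq2$ and \eqref{e:lip}. This yields
$$4p\,q(0)\leq2\pi\int_{L-\Delta}^\infty(x+\Delta-L)e^{-\alpha x}\,dx=\frac{2\pi}{\alpha^2}\,e^{-\alpha(L-\Delta)} .\qedhere$$
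\end{proof}

\subsection{The lower bound}

We work on the intervals
$$I:=[0,L+2],\qquad J:=[-\Delta,L+2+\Delta],$$
so that $x+\zeta-v\in J$ almost surely whenever $x\in I$. Write $y:=x-(L+2+\Delta)$, which is non-positive for $x\in J$. For $\delta>0$, define
$$g(x):=\delta\big(e^{\gamma y}+e^{\alpha y}s(x-1)\big),\qquad x\in\R .$$

\begin{lemma}\label{l:g}
There exists $\delta>0$, independent of $\epsilon$, such that, for small $\epsilon$,
\begin{itemize}
\item[(i)] $g\leq0$ on $J\setminus I$;
\item[(ii)] $g\leq1$ and $g\leq F(Kg)$ on $I$.
\end{itemize}
\end{lemma}

\begin{proof}
On $J\setminus I$, we have $s(x-1)\leq-2$ by \eqref{e:signs}, and $e^{\gamma y}\leq e^{\alpha y}$. This proves (i).

Strict convexity of $\Lambda$ and \eqref{e:tstar} give $\Lambda(\gamma)>\Lambda(t^*)+(\gamma-t^*)v^*=\gamma v^*-\log2$. Therefore $m(\gamma)=\rho e^{\gamma\epsilon}$, where $\rho:=2e^{\Lambda(\gamma)-\gamma v^*}>1$ does not depend on $\epsilon$. The second term of $g$ is the imaginary part of a constant multiple of $e^{\phi x}$, so it is fixed by $K$. Hence
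$$Kg(x)=\delta\big(m(\gamma)e^{\gamma y}+e^{\alpha y}s(x-1)\big)\geq g(x)+\delta(\rho-1)e^{\gamma y}.$$
For $x\in I$, the formula for $Kg$ and \eqref{e:lip} show that
$$|Kg(x)|\leq\delta\big(\rho e^{\gamma}+\pi(|y|+\Delta+1)\big)e^{\alpha y}\leq M\delta e^{\gamma y/2}.$$
Here $M$ can be chosen independently of $\epsilon$ and $\delta$, because $y\leq 0$ and $\alpha-\gamma/2\geq t^*/20$. Take $\delta:=\min\big(1/M,\,4(\rho-1)/M^2\big)$. Then, on $I$, we have $g\leq Kg\leq1$ and
$$(Kg)^2/4\leq\delta(\rho-1)e^{\gamma y}\leq Kg-g ,$$
which is (ii).
\end{proof}

\begin{prop}\label{p:lower}
For small $\epsilon$, one has $q(0)\geq2p\delta\,e^{-\alpha(L+\Delta)}$.
\end{prop}

\begin{proof}
We show by induction that $q_n\geq g$ on $J$. On $J\setminus I$, this holds for every $n$ by (i). On $I$, it holds for $n=0$ since $g\leq1$. If $q_n\geq g$ on $J$, then $Kg\leq Kq_n\leq2$ on $I$, and so
$$q_{n+1}=F(Kq_n)\geq F(Kg)\geq g\quad\text{on } I .$$
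Letting $n\to\infty$, we get $q\geq g$ on $J$. By \eqref{e:step} and \eqref{e:signs},
$$q(0)\geq p\,g(2)\geq p\delta\,e^{-\alpha(L+\Delta)}s(1)\geq2p\delta\,e^{-\alpha(L+\Delta)} .\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:conclusion}

The constants $p$, $\delta$ and $\Delta$ do not depend on $\epsilon$, and $\alpha$ tends to $t^*$. Propositions \ref{p:upper} and \ref{p:lower} thus give $\log q(0)=-\alpha L+O(1)$. By \eqref{e:root},
$$\alpha L=\frac{\pi\alpha}{\beta}=\pi\sqrt{\frac{t^*\Lambda''(t^*)}{2\epsilon}}\,\big(1+O(\sqrt\epsilon)\big)=\pi\sqrt{\frac{t^*\Lambda''(t^*)}{2\epsilon}}+O(1).$$
Since $q(0)=\P_0(A_\infty(v^*-\epsilon))$, Theorem \ref{t:main} is proved, and Theorem \ref{t:BG} with it. \qed

\begin{remark}
Our assumptions are exactly those of \cite{BG}. Boundedness of $\zeta$ is used in both bounds, and we do not treat the unbounded steps and general branching mechanisms allowed in \cite{GHS,Mal}.
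\end{remark}

\section{Connection with earlier work on fronts}\label{s:discussion}

\subsection{Origin of the ingredients}

The description of a slightly slowed front by a damped sine wave is due to Brunet and Derrida \cite{BD}. It was applied to the survival probability by Derrida and Simon \cite{DS,SD}, and made rigorous for this model in \cite{BG}, following an idea of Mueller, Mytnik and Quastel \cite{MMQ}. Section \ref{s:equation} contains only standard facts, versions of which appear in \cite{BG}. Proposition \ref{p:root} is a special case of the construction of complex roots in that paper, with a shorter proof.

Taking the Laplace transform of a non-linear convolution equation, in order to bring out its characteristic equation, is a classical way to study travelling waves; see Diekmann and Kaper \cite{DK}. Berestycki, Brunet and Derrida \cite{BBD} used an exact relation of a similar kind to compute the position of Fisher-KPP fronts. Identity \eqref{e:identity} applies this idea at a non-real root.

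Sub-solutions made from one arch of a damped sine go back to Aronson and Weinberger \cite{AW}, and to Weinberger \cite{Wei} for discrete time. Absorbing a quadratic term by means of a second, steeper exponential is also a familiar device in the construction of travelling waves, as in Diekmann \cite{Die}. The function $g$ combines the two.

\subsection{Discussion}

In \cite{BG}, the upper bound comes from a comparison principle for super-solutions. That principle rests on the uniqueness of the non-zero monotone solution of \eqref{e:equation}, whose proof requires in turn that $q(0)>0$. Identity \eqref{e:identity} replaces this whole chain of arguments, together with the construction of the super-solution.

For the lower bound, \cite{BG} makes room for the non-linearity by lowering the growth rate of the linear equation by an amount of order $\epsilon^2$. The resulting sub-solution must then stay below a level of order $\epsilon^2$, and this is the source of the logarithm in Theorem \ref{t:BG}. Here the room is provided by the term $e^{\gamma y}$, which $K$ amplifies by a factor bounded away from $1$. The growth rate is left unchanged, so one root serves for both bounds, and the amplitude $\delta$ stays fixed as $\epsilon$ tends to $0$.

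\end{document}
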